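\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\B}{\mathcal{B}_\theta}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{An asymptotic formula for practical shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive integer is \emph{practical} if every smaller positive integer is a sum of distinct divisors of it. For each odd $h$, we prove that the number of primes $p\le x$ with $p-h$ practical is $c(h)x/\log^2x+O(x/\log^3x)$, where $c(h)>0$ is given by an explicit series. This sharpens bounds of Pomerance and Weingartner to an asymptotic formula. We obtain an asymptotic formula for each of the more general sequences in their theorem as well. For practical numbers we also show that the Hardy--Littlewood prediction for the count holds with an error $O(x/\log^Ax)$, for every $A$. All results are unconditional.
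\end{abstract}
\maketitle

\section{Introduction}

Srinivasan \cite{S} gave the name \emph{practical} to those positive integers $n$ for which each of $1,2,\dots,n$ is a sum of distinct divisors of $n$. These numbers are about as plentiful as the primes. Following work of Erd\H os, Margenstern, Tenenbaum and Saias, it was proved by Weingartner \cite{W1,W2} that their counting function is asymptotic to $cx/\log x$, with $c=1.33607\dots$.

Guo and Weingartner \cite{GW} studied the number of primes $p\le x$ for which $p-h$ is practical, where $h$ is a fixed odd integer. Pomerance and Weingartner \cite[Theorem 1]{PW} improved their estimates, showing that for large $x$ this number is
\[
>\frac{x}{(\log x)^{3.1648}}\qquad\text{and}\qquad\ll_h\frac{x}{(\log x)^2}.
\]
They conjectured that the upper bound is the true order of magnitude. We prove this conjecture in the stronger form of an asymptotic formula.

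We work in the setting of \cite{PW}. Given an arithmetic function $\theta\ge2$, the set $\B$ consists of $1$ and of the integers $p_1^{e_1}\cdots p_k^{e_k}$, with primes $p_1<\dots<p_k$ and exponents $e_j\ge1$, such that
\[
p_j\le\theta(p_1^{e_1}\cdots p_{j-1}^{e_{j-1}})\qquad(1\le j\le k).
\]
The choice $\theta(n)=\sigma(n)+1$ gives the practical numbers \cite{Sier,Stew}, and $\theta(n)=yn$ gives the integers with $y$-dense divisors \cite{Ten86}. We call $\theta$ \emph{regular} if it grows at most polynomially and
\[
\theta(n)=\Theta(\varsigma(n))\qquad\text{for all large }n,
\]
where $\Theta$ is nondecreasing and $\varsigma$ is a positive multiplicative function that is nondecreasing on the primes. Both examples are regular.

Put $\log_2x=\log\log\max(x,e^e)$ and $\log_3x=\log_2\log x$. As in \cite{PW}, let
\[
l(x)=\exp\Big(\frac{\log x}{\log_2x\,\log_3^3x}\Big),\qquad S_h(x)=|\{p\le x:\ p-h\in\B\}|.
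\]
The letters $p,q,\ell$ always denote primes, and $\gamma$ is Euler's constant.

\begin{theorem}\label{thm1}
Fix an integer $h\ne0$, and suppose that $n\le\theta(n)\ll n\,l(n)$ for $n\ge1$. As $x\to\infty$,
\begin{equation}\label{main}
S_h(x)=(c_\theta(h)+o(1))\frac{x}{\log^2x},
\end{equation}
where
\begin{equation}\label{const}
c_\theta(h)=\frac1{1-e^{-\gamma}}\sum_{\substack{n\in\B\\ \gcd(n,h)=1}}\frac1n
\Bigg(\sum_{\substack{\ell\le\theta(n)\\ \ell\nmid h}}\frac{\ell\log\ell}{(\ell-1)^2}-\log n\Bigg)
\prod_{\substack{\ell\le\theta(n)\\ \ell\nmid hn}}\frac{\ell-2}{\ell-1}.
\end{equation}
The series converges absolutely, and $c_\theta(h)>0$ if and only if $\prod_{\ell\le\theta(1)}\ell$ does not divide $h$. If moreover $\theta$ is regular and $\theta(n)\ll\sigma(n)$, then the $o(1)$ in \eqref{main} is $O(1/\log x)$.
\end{theorem}

This covers every $\theta$ in \cite[Theorem 1]{PW}. The further hypothesis made there, that $\theta(mn)\ll m^{O(1)}\theta(n)$, is not needed.

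\begin{corollary}
For each fixed odd $h$, the number of primes $p\le x$ with $p-h$ practical is
\[
c(h)\frac{x}{\log^2x}+O_h\Big(\frac{x}{\log^3x}\Big),
\]
where $c(h)>0$ is given by \eqref{const} with $\theta(n)=\sigma(n)+1$.
\end{corollary}

Theorem \ref{thm1} comes from a much more precise statement. Consider the singular series
\[
\Sing(n)=1_{\gcd(n,h)=1}\prod_{\ell\mid hn}\frac{\ell}{\ell-1}\prod_{\ell\nmid hn}\Big(1-\frac1{(\ell-1)^2}\Big).
\]

\begin{theorem}\label{thm2}
Fix an integer $h\ne0$ and a regular function $\theta$. For every $A>0$,
\[
\sum_{\substack{n\le x\\ n\in\B}}\Lambda(n+h)=\sum_{\substack{n\le x\\ n\in\B}}\Sing(n)+O\Big(\frac{x}{\log^Ax}\Big).
\]
\end{theorem}

Here $\Lambda$ is the von Mangoldt function, taken to be $0$ at nonpositive integers. Thus, to within any power of $\log x$, the finer behavior of $S_h(x)$ is that of a weighted count of $\B$ with no primality condition. We do not determine the lower order terms of this count. The implied constants are ineffective, because we use Siegel's theorem.

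The main step is a bilinear estimate, Proposition \ref{prop1}. Its proof is based on the determinant method introduced in \cite{OAI} to obtain the Poisson--Dirichlet law for the prime factors of $p-1$. From that paper we take the reduction to a determinant equation, the major arc kernel, the padding by lists of auxiliary factors, the exclusion of skew lattices, and the averaging over a root vector. The method was developed further by L\"u, Wang and Wu \cite{LWW}, who combine it with a sifted Vaughan identity as we do, and by Hughes \cite{Hu}, who treats the Type I sums by the large sieve as we do. Hughes proves an analogue of Theorem \ref{thm2} for bounded multiplicative functions, with an error $O(x(\log x)^{-1/2+\varepsilon})$, which would exceed our main term.

The closest earlier bilinear estimates are \cite[Theorem 3.1]{OAI} and \cite[Theorem 12]{Hu}. In them the short variable is a product of primes from prescribed bands, and its coefficient is multiplicative. In Proposition \ref{prop1}, all but one of its factors are arbitrary integers and the coefficient is arbitrary. This lets us detect membership in $\B$ exactly. Our proof randomizes only one prime, and it bounds the resulting moment by the matrix Chernoff inequality. No result of the preprints \cite{OAI,LWW,Hu} is assumed.

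Throughout, $x$ is large, $L=\log x$, $e(t)=e^{2\pi it}$, and $n\sim N$ means $N<n\le2N$. We write $P^+(n)$ and $P^-(n)$ for the largest and least prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$, and $\tau_k$ for the $k$-fold divisor function. The norm of a matrix is its operator norm. Implied constants may depend on $\theta$, $h$ and the fixed parameters $A,B,C,K$.

\section{Proof of Theorem \ref{thm2}}

Let $z=\exp(L^{1/2})$. We say that $n$ is \emph{rough} if $P^-(n)>z$, and we write $\rho$ for the indicator function of the rough numbers. For a vector $\ba=(a_1,\dots,a_K)$ we put $a=a_1\cdots a_K$, and similarly for $\bb$.

\begin{proposition}\label{prop1}
There is an absolute constant $C_0$ with the following property. Fix integers $h\ne0$ and $C\ge K\ge2$. Let $Z_1,\dots,Z_K\in[L^K,L^C]$ and $Y\in[\exp(L^{1/9}),\exp(L^{1/4})]$ be integers, and let $M,N\ge x^{1/6}$ satisfy $x/16\le MN\le2x$. Let $\alpha_m,\beta_n$ be bounded by $1$ and supported on rough $m\sim M$, $n\sim N$, and suppose that one of the two sequences equals $\mu\rho$ on its range. Then, for any coefficients $|\xi(\ba,p)|\le1$,
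\[
\sum_{w\ge1}\Bigg|\sum_{a_1\sim Z_1,\dots,a_K\sim Z_K}\ \sum_{p\sim Y}\xi(\ba,p)\,(\alpha*\beta)(apw+h)\Bigg|\ll xL^{C_0-K/200}.
\]
\end{proposition}

We prove this in Section \ref{sec4}, and first show how Theorem \ref{thm2} follows. We use Rankin's bound
\begin{equation}\label{rankin}
\sum_{k>t,\ P^+(k)\le y}\frac1k\le t^{-1/\log y}\prod_{\ell\le y}\big(1-\ell^{-1+1/\log y}\big)^{-1}\ll t^{-1/\log y}\log y\qquad(y\ge10).
\end{equation}

\begin{lemma}\label{mob}
Fix $B>0$. For $y\ge x^{1/6}$, $d\le L^B$, $|t|\le x^2$ and any $c$,
\[
\sum_{n\le y,\ n\equiv c\ (d)}\mu(n)\rho(n)n^{-it}\ll\frac{y}{(\log y)^B}.
\]
\end{lemma}

\begin{proof}
Rough numbers are coprime to $d$, so we may replace the congruence by a character $\chi$ modulo $d$. For fixed $B'$, the Vinogradov--Korobov zero-free region and Siegel's theorem give
\[
\sum_{n\le v}\mu(n)\chi(n)n^{-it}\ll v(\log v)^{-B'}\qquad(d\le(\log v)^{B'},\ |t|\le v^{B'}).
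\]
(See \cite[Lemma 2.7]{MRT}; for $|t|\le(\log v)^{O(1)}$ this follows from the Siegel--Walfisz theorem.) Now $\mu\rho$ is the convolution of $\mu$ with the indicator function of the integers $k$ with $P^+(k)\le z$. We apply the last estimate when $k\le\sqrt y$, and \eqref{rankin} when $k>\sqrt y$.
\end{proof}

\subsection{Factoring the members of $\B$}
It suffices to prove Theorem \ref{thm2} with both sums restricted to $x/2<n\le x$. We may also assume that $\gcd(n,h)=1$ and $2\mid hn$. Indeed, for other $n$ we have $\Sing(n)=0$, and $\Lambda(n+h)=0$ unless $n+h$ is a power of a prime dividing $2h$.

Let $K$ be large in terms of $A$, and put $Y_0=\exp(L^{1/8})$. Let $\mathcal N$ be the set of the remaining $n\in\B$ such that
\begin{enumerate}
\item[(i)] $n$ is not divisible by any $\ell^j>L^K$ with $j\ge2$;
\item[(ii)] the $Y_0$-smooth part of $n$ is at most $\exp(L^{1/5})$.
\end{enumerate}
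Only $O(xL^{-K/2})$ integers $n\le x$ fail (i), and by \eqref{rankin} the same holds for (ii). Both weights are $O(L)$, so we may restrict the sums to $\mathcal N$.

Let $n=p_1^{e_1}\cdots p_k^{e_k}\in\mathcal N$, and put $n_j=p_1^{e_1}\cdots p_j^{e_j}$. By (i), $n_{j+1}/n_j\le\max(\theta(n_j),L^K)$. Define $a_1,\dots,a_K$ in turn by letting $a_1\cdots a_i$ be the least $n_j$ that exceeds $2L^Ka_1\cdots a_{i-1}$. Then $a_i>2L^K$, and $a\le L^C$ for some $C=C(\theta,K)$. Note that $a$ determines $\ba$. Let $p$ be the least prime factor of $n$ exceeding $Y_0$. By (ii), it exists and is at most $\exp(L^{1/4})$. Write $n=apw$.

Conversely, let $a$ be any value that arises in this way, let $Y_0<p\le\exp(L^{1/4})$, and let $w$ be coprime to $h$ and satisfy (i). Write $w=w_1w_2$, where $w_1$ is the $Y_0$-smooth part, and let $w_{<\ell}$ be the part of $w$ composed of primes less than $\ell$. Then $(a,p,w)$ is the triple attached to a member of $\mathcal N$ if and only if the following eight conditions hold:
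\begin{gather*}
P^+(a)<P^-(w),\qquad p<P^-(w_2),\qquad apw>x/2,\qquad apw\le x,\\
aw_1\le\exp(L^{1/5}),\qquad p\le\Theta(\varsigma(a)\varsigma(w_1)),\\
\ell\le\Theta(\varsigma(a)\varsigma(w_{<\ell}))\ \text{ for all }\ell\mid w_1,\qquad
\ell\le\Theta(\varsigma(a)\varsigma(p)\varsigma(w_{<\ell}))\ \text{ for all }\ell\mid w_2.
\end{gather*}
We split the triples into $O(L)$ boxes $a_i\sim Z_i$, $p\sim Y$, $w\le x/(ZY)$, where the $Z_i$ and $Y$ are powers of $2$ and $Z=Z_1\cdots Z_K$. We need two properties of the conditions.

First, for fixed $a$ and $w$, the admissible $p$ are the primes in an interval.

Second, for each one of the conditions, the sets of pairs $(a,p)$ that satisfy it form a chain under inclusion as $w$ varies. Numbering the sets of the chain, we can write the condition as $i(a,p)\le j(w)$ with integers $i,j\in[0,x]$. We have
\[
1_{i\le j}=\int_0^1e(jt)e(-it)\sum_{0\le k\le x}e(-kt)\,dt,
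\]
and the last sum has $L^1$ norm $O(L)$. Hence the contribution of a box to $1_{\mathcal N}(n)$ is an integral, with respect to a measure of total variation $O(L^8)$, of expressions
\begin{equation}\label{bil}
\sum_{apw=n}\xi(\ba,p)\xi'(w),\qquad|\xi|,|\xi'|\le1.
\end{equation}

\begin{lemma}\label{BV}
For fixed $B$, and uniformly for $t\le x$,
\[
\sum_{\substack{d\le x^{9/20}\\ \gcd(d,h)=1}}\Bigg|\sum_{\substack{n\in\mathcal N,\ n\le t\\ d\mid n+h}}1-\frac1{\varphi(d)}\sum_{\substack{n\in\mathcal N,\ n\le t\\ \gcd(n,d)=1}}1\Bigg|\ll xL^{-B}.
\]
\end{lemma}

\begin{proof}
Replacing $apw\le x$ by $apw\le t$ affects neither of the two properties. Passing to primitive characters, we bound the sum by
\[
\sum_{k\le x}\frac1{\varphi(k)}\sum_{1<f\le x^{9/20}}\frac1{\varphi(f)}\sum_{\substack{\chi\bmod f\\ \text{primitive}}}\Bigg|\sum_{\substack{n\in\mathcal N,\ n\le t\\ \gcd(n,k)=1}}\chi(n)\Bigg|.
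\]
Fix $k$ and a box. For $f\le L^{B+20}$, we fix $a,w$ and apply the Siegel--Walfisz theorem to the sum over $p$. Since $Y\ge\exp(L^{1/9})$ and only $O(L)$ primes divide $k$, this saves any power of $L$. For $f\sim F$ with $L^{B+20}\le F\le x^{9/20}$, we use \eqref{bil}, Cauchy's inequality and the large sieve \cite[Theorem 7.13]{IK} in the variables $ap$ and $w$. This gives
\[
\ll L^8F^{-1}(F^2+ZY)^{1/2}\Big(F^2+\frac{x}{ZY}\Big)^{1/2}x^{1/2}\ll xL^{-B-12}.
\]
Summing over $F$, the boxes and $k$ proves the lemma.
\end{proof}

\subsection{Vaughan's identity}
Let $V=x^{1/5}$. For $k>V$ we have
\[
\Lambda(k)=\sum_{d\mid k}(c_d\log k+c_d')+\big(\mu_{>V}*(\Lambda_{>V}*1)\big)(k),
\]
where $c_d=\mu_{\le V}(d)$ and $c_d'=-c_d\log d-(\mu_{\le V}*\Lambda_{\le V})(d)$. These coefficients are $O(L)$ and vanish for $d>x^{2/5}$. We multiply by $\rho(k)$, put $k=n+h$, and sum over $n\in\mathcal N$. On the left, the factor $\rho$ only removes higher prime powers. Since $\rho$ is completely multiplicative, a dyadic decomposition, \eqref{bil} and Proposition \ref{prop1} show that the last term contributes $O(xL^{C_0+11-K/200})$. This is acceptable for large $K$.

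In the other terms $d$ is rough, and we must evaluate
\[
\sum_{n\in\mathcal N,\ d\mid n+h}\rho(n+h)\log^j(n+h)\qquad(j=0,1).
\]
We bound $\rho(k)$ above and below by $\sum_{f\mid k}\lambda_f^\pm$, with the weights of the fundamental lemma \cite[Lemma 6.3]{IK} of level $x^{1/20}$. These are bounded by $1$ and supported on squarefree $z$-smooth $f$. Because $hn$ is even, they satisfy
\[
\sum_{\gcd(f,hn)=1}\frac{\lambda_f^\pm}{\varphi(f)}=W(n)\big(1+O(e^{-\sqrt L/20})\big),\qquad W(n)=\prod_{\ell\le z,\ \ell\nmid hn}\frac{\ell-2}{\ell-1}.
\]
Only $f$ coprime to $h$ can divide $n+h$, and the product $df$ determines $d$ and $f$. So Lemma \ref{BV} applies, with partial summation when $j=1$. In the main term we may replace $1_{\gcd(n,d)=1}/\varphi(d)$ by $1/d$ at a total cost of $O(xL^{O(1)}/z)$, as $d$ is rough. It follows that
\[
\sum_{n\in\mathcal N}\Lambda(n+h)=\sum_{n\in\mathcal N}W(n)\sum_d\frac{\rho(d)}{d}\big(c_d\log(n+h)+c'_d\big)+O(xL^{-A}).
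\]
The Dirichlet series of $\mu\rho$ is $\zeta(s)^{-1}\prod_{\ell\le z}(1-\ell^{-s})^{-1}$. Evaluating it and its derivative at $s=1$, and bounding the tails by Lemma \ref{mob}, we get for every $B$
\[
\sum_{d\le V}\frac{\mu(d)\rho(d)}d\ll L^{-B},\qquad
-\sum_{d\le V}\frac{\mu(d)\rho(d)\log d}d=\prod_{\ell\le z}\frac{\ell}{\ell-1}+O(L^{-B}).
\]
The first estimate disposes of the terms with $c_d\log(n+h)$ and with $\mu_{\le V}*\Lambda_{\le V}$. Since $W(n)\prod_{\ell\le z}\ell/(\ell-1)=\Sing(n)(1+O(L/z))$, Theorem \ref{thm2} follows. \qed

\section{Some lemmas}

In this section $M,N,Y,\alpha,\beta$ are as in Proposition \ref{prop1}. The first lemma uses the argument of Matom\"aki and Radziwi\l\l\ \cite{MR}.

\begin{lemma}\label{short}
Fix $B\ge1$. Let $\alpha',\beta'$ be the restrictions of $\alpha,\beta$ to residue classes with moduli at most $L^B$. Let $\xi$ be bounded by $1$ and supported on the primes $q\sim Y$, and put $F=\xi*\alpha'*\beta'$. For $x\le T\le xL^B$,
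\[
\int_0^\infty\Bigg|\sum_{y<k\le ye^{1/T}}F(k)\Bigg|^2\frac{dy}y\ll\Big(\frac{xY}T\Big)^2L^{-B}.
\]
\end{lemma}

\begin{proof}
Write $\widehat f(t)=\sum_nf(n)n^{-it}$. By Plancherel's theorem it suffices to show that
\[
\int_{\mathbb R}|\widehat\xi(t)\widehat{\alpha'}(t)\widehat{\beta'}(t)|^2\min(1,T^2/t^2)\,dt\ll x^2Y^2L^{-B}.
\]
The mean value theorem \cite[Theorem 9.1]{IK} gives $\int_{-T'}^{T'}|\widehat{\alpha'}\widehat{\beta'}|^2\ll T'xL^3$ for $T'\ge x$. This takes care of $|t|>x^2$, and also of those $t$ with $|\widehat\xi(t)|\le Y^{1-\varepsilon}$, for any fixed $\varepsilon>0$.

The rest of the integral is bounded by a constant times the sum of the integrand over some $1$-spaced points $t_1,\dots,t_R\in[-x^2,x^2]$ with $|\widehat\xi(t_r)|\ge Y^{1-\varepsilon}$. Let $j=\lceil2L/\log Y\rceil\ll L^{8/9}$. The discrete mean value theorem \cite[Theorem 9.4]{IK}, applied to $\widehat\xi^{\,j}$, yields
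\[
RY^{2j(1-\varepsilon)}\ll L(2Y)^jj!\,Y^j,\qquad\text{so that}\qquad R\ll x^{5\varepsilon}.
\]
By symmetry, suppose that $\beta=\mu\rho$ on its range. Van der Corput's estimates provide an absolute $\delta>0$ such that $\sum_{m\sim M}m^{it}\ll M/(1+|t|)+M^{1-\delta}$ for $|t|\le2M^{12}$. Taking $\varepsilon=\delta/30$, we find by duality that
\[
\sum_r|\widehat{\alpha'}(t_r)|^2\ll M\max_r\sum_{r'}\Big|\sum_{m\sim M}m^{i(t_r-t_{r'})}\Big|\ll M(ML+RM^{1-\delta})\ll M^2L.
\]
Finally $|\widehat\xi(t_r)|\le Y$, and $\widehat{\beta'}(t_r)\ll NL^{-B}$ by Lemma \ref{mob}.
\end{proof}

Next is a block version of known bounds for random submatrices; compare \cite{RV} and \cite[Chapter 5]{Tr2}. Suppose that each row of a matrix $E$ has a \emph{label} $(q,i)$, with $q>Y$ and $i\in\ZZ/q\ZZ$, and that each column has a label $(p,j)$ of the same kind. We write $E_{qi,*}$, $E_{*,pj}$ and $E_{qi,pj}$ for the submatrices obtained by prescribing the row label, the column label, or both.

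\begin{lemma}\label{random}
Let $k\ge1$, and let $E$ have at most $e^k$ rows and at most $e^k$ columns. Choose residues $i_q$ and $j_p$ uniformly and independently. Let $T$ be the submatrix formed by the rows with labels $(q,i_q)$ and the columns with labels $(p,j_p)$. Then, with an absolute implied constant,
\[
(\EE\|T\|^{2k})^{1/2k}\ll\frac{\|E\|}Y+\sqrt{\frac kY}\,\big(\max\|E_{qi,*}\|+\max\|E_{*,pj}\|\big)+k\max\|E_{qi,pj}\|.
\]
\end{lemma}

\begin{proof}
Let $X_p$ be independent positive semidefinite matrices of dimension at most $e^k$, with $\|X_p\|\le R$ and $\|\sum\EE X_p\|=m$. The matrix Chernoff inequality \cite[Theorem 1.1]{Tr} gives
\[
\mathbb P\Big(\Big\|\sum X_p\Big\|\ge y\Big)\le e^k(em/y)^{y/R}\qquad(y\ge m).
\]
This is at most $e^{k-y/R}$ for $y\ge e^2m$, so $(\EE\|\sum X_p\|^k)^{1/k}\ll m+kR$.

Let $\Pi,\Pi'$ be the projections onto the chosen rows and columns. For a fixed matrix $F$ with labelled columns, take $X_p=F_{*,pj_p}(F_{*,pj_p})^*$. Then $\sum X_p=F\Pi'F^*$ and $m\le\|F\|^2/Y$, whence
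\begin{equation}\label{oneside}
(\EE\|F\Pi'\|^{2k})^{1/2k}\ll Y^{-1/2}\|F\|+\sqrt k\max\|F_{*,pj}\|.
\end{equation}
Apply this with $F=\Pi E$, conditionally on $\Pi$. Then apply the row version of \eqref{oneside} to $\Pi E$ and to each $\Pi E_{*,pj}$. At most $e^k$ labels $(p,j)$ occur, so bounding the maximum of the $2k$-th powers by their sum costs only a factor $e^{1/2}$.
\end{proof}

Fix $s\ge2$. For $U$ coprime to $s$, let $\overline U\in[0,s)$ be its inverse modulo $s$. A \emph{cell} is a set
\[
\{U\in\ZZ:\ \gcd(U,s)=1,\ \overline U\in I,\ U\equiv c,\ \overline U\equiv c'\ (\mathrm{mod}\ d)\},
\]
where $I\subset[0,s)$ is an interval and $\gcd(d,s)=1$. It is periodic modulo $ds$.

\begin{lemma}\label{cell}
A cell of density $\delta$ has $\delta X+O(s^{2/3})$ members in $[1,X]$, uniformly in the cell and in $X$.
\end{lemma}

\begin{proof}
We may assume that $X\le ds$. Then $U$ and $\overline U$ are confined to progressions of difference $d$ with at most $s$ terms, say with $X/d+O(1)$ and $H$ terms. Expand their indicator functions in additive characters modulo $s$. The coefficient of $e(j\,\cdot/s)$ is $O(1/|j'|)$, where $j'\ne0$ is the least absolute residue of $jd$. Weil's bound $|S(j_1,j_2;s)|\le\tau_2(s)\gcd(j_1,j_2,s)^{1/2}s^{1/2}$ for Kloosterman sums now shows that the count is
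\[
XH\varphi(s)/(ds^2)+O(s^{1/2}\tau_2(s)^2\log^2s).
\]
Comparing with the case $X=ds$ completes the proof.
\end{proof}

Let $\mathcal V$ be the set of $(u,s)\in\ZZ^2$ with $s\sim N$ and $\gcd(u,s)=1$. The slopes $u/s$ of distinct members of $\mathcal V$ differ by at least $1/(4N^2)$. For $P=(u,s)$ and $R=(R_1,R_2)$, put $\det(P,R)=uR_2-sR_1$. We call $P\in\mathcal V$ \emph{bad} if some nonzero $R\in\ZZ^2$ satisfies
\begin{equation}\label{bad}
|\det(P,R)|\le Y^{1/2},\qquad|R_2|\le NY^{-3/4},
\end{equation}
and \emph{good} otherwise. This depends only on $s$ and $u\bmod s$.

\begin{lemma}\label{lattice}
Let $P$ be good, $H\ge Y$, $N'\ge N$ and $\Delta=HN'/N$. There are $H_1,H_2\gg Y^{1/4}$ with $H_1H_2\asymp\Delta$, and a basis of $\ZZ^2$ of determinant $1$, such that every $R\in\ZZ^2$ with
\[
|\det(P,R)|\le H,\qquad|R_2|\le N'
\]
has coordinates $|k_1|\le H_1$, $|k_2|\le H_2$. In particular, for $d\le Y^{1/4}$, each class modulo $d\ZZ^2$ contains $O(\Delta/d^2)$ such $R$.
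\end{lemma}

\begin{proof}
The parallelogram \eqref{bad} has area at least $2Y^{-1/4}$, and its first minimum exceeds $1$. By Minkowski's second theorem, its second minimum is at most $2Y^{1/4}$. The parallelogram in the lemma contains the dilate of this one by $Y^{1/2}$. Its minima therefore satisfy $\lambda_1\le\lambda_2\le2Y^{-1/4}$ and $\lambda_1\lambda_2\asymp1/\Delta$. Take a basis $e_1,e_2$ attaining them. For $R=k_1e_1+k_2e_2$ we have $|k_1|=|\det(R,e_2)|\ll\Delta\lambda_2\ll1/\lambda_1$, and likewise $|k_2|\ll1/\lambda_2$.
\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{sec4}

By symmetry we assume that $M\ge N$. Put $Z=Z_1\cdots Z_K$, so that there are $Z$ vectors $\ba$, each with $a\asymp Z$. Since $Z\le L^{CK}$, we have $Z=Y^{o(1)}$ and $\tau_K(a)\ll L^{1/2}$.

\subsection{Cauchy's inequality}
Let $f=\alpha*\beta$ and $g_0=L^{K/100}$. Only $w\ll x/(ZY)$ contribute, so it suffices to prove that
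\begin{equation}\label{square}
\sum_{\ba,p,\bb,q}\xi(\ba,p)\overline{\xi(\bb,q)}\sum_wf(apw+h)\overline{f(bqw+h)}\ll xYZL^{C_1+1}/g_0
\end{equation}
with an absolute constant $C_1$. We choose $C_1$ so that
\[
\sum_{\ba,p,w}|f(apw+h)|^2\ll L\sum_{k\asymp x}\tau_2(k)^2\tau_3(k-h)\ll xL^{C_1}.
\]
For given $\ba$, there are $O(LZ/g_0)$ vectors $\bb$ with $\gcd(a,b)>g_0$. By the inequality $2|uv|\le|u|^2+|v|^2$, these terms are acceptable in \eqref{square}, and so are the terms with $p=q$.

Now fix $g\le g_0$, and suppose that $\gcd(a,b)=g$ and $p\ne q$. Since $ap/g$ and $bq/g$ are coprime, there is an integer $w$ with $mn=apw+h$ and $rs=bqw+h$ if and only if
\[
bq(mn-h)=ap(rs-h)\qquad\text{and}\qquad mn\equiv rs\equiv h\pmod g.
\]
We fix the classes of $m,n,r,s$ modulo $g$, and write $\alpha',\beta',\alpha'',\beta''$ for the restricted sequences. Averaging over all partitions of the primes in $(Y,2Y]$ into two sets $\mathcal P,\mathcal Q$, we may replace $p\ne q$ by $p\in\mathcal P$, $q\in\mathcal Q$, at the cost of a factor $4$. For a function $\kappa$ on $\ZZ$, put
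\[
\Sigma(\kappa)=\sum_{\substack{\ba,\bb\\ \gcd(a,b)=g}}\sum_{\substack{p\in\mathcal P\\ q\in\mathcal Q}}\xi(\ba,p)\overline{\xi(\bb,q)}\sum_{m,n,r,s}\alpha'_m\beta'_n\overline{\alpha''_r\beta''_s}\,\kappa\big(bqmn-aprs-h(bq-ap)\big).
\]
Let $\kappa^0$ be the indicator function of $0$. We shall show that
\begin{equation}\label{goal}
\Sigma(\kappa^0)\ll xYZg^{1/2}L^{2-K/8}.
\end{equation}
There are at most $g_0^5$ choices of $g$ and the classes, so this implies \eqref{square}. Note that an error $O(xY)$ is acceptable in \eqref{goal}, because $Z\ge L^K$.

We record a simple count. If $m,n,r,s$ are rough and
\begin{equation}\label{near}
|bqmn-aprs|\ll ZY,
\end{equation}
then $\gcd(m,s)=\gcd(r,n)=1$. Indeed, the left side is less than $z$, and it is nonzero since $q\nmid aprs$. Thus $(qm,s)$ and $(pr,n)$ lie in $\mathcal V$. Also $r/n=bqm/(aps)+O(N^{-2})$. So for given $a,b,p,q,m,s$, only $O(1)$ pairs $(r,n)$ satisfy \eqref{near}.

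\subsection{The major arcs}
Let $Q=Z^5$, and let $\mathfrak M\subset\mathbb R/\ZZ$ be the set of points within $2Q/Y$ of a rational with denominator at most $Q$. Let $\mathfrak m$ be its complement. With $\psi(t)=\max(0,1-|t|/Y)$ we have $\kappa^0=\kappa^\sharp+\kappa^\flat$, where
\[
\kappa^\sharp(t)=\psi(t)\int_{\mathfrak M}e(t\vartheta)\,d\vartheta,\qquad
\kappa^\flat(t)=\psi(t)\int_{\mathfrak m}e(t\vartheta)\,d\vartheta.
\]
Clearly $\kappa^\sharp\ll Q^3/Y$ and $|\kappa^\flat|\le1$.

\begin{lemma}\label{major}
We have $\Sigma(\kappa^\sharp)\ll xY$.
\end{lemma}

\begin{proof}
Fix $\ba,\bb$ and $\vartheta=c/d+\vartheta'$, with $d\le Q$ and $|\vartheta'|\le2Q/Y$. Fix also the classes of $q,m,n$ modulo $d$. Since $Q$ and $Z$ are bounded by powers of $L$, it is enough to show that the remaining sum over $p,q,m,n,r,s$ is $O(xY^2L^{-B})$ for every $B$. Its weight is $e(ct/d)\psi(t)e(\vartheta't)$, where
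\[
t=bk-hbq-ap(rs-h),\qquad k=qmn.
\]
The factor $e(ct/d)$ depends only on $p,r,s$, while $\psi(t)e(\vartheta't)$ has Lipschitz constant $O(Q/Y)$.

Let $\varepsilon=L^{-B}/(QZ)$ and $T=x/\varepsilon$. Split the range of $q$ into $O(1/\varepsilon)$ intervals of length at most $\varepsilon Y$. In the Lipschitz factor, replace the $q$ in $hbq$ by an endpoint of its interval, replace $k$ by $y$, and average over $ke^{-1/T}\le y<k$ with the measure $T\,dy/y$. This changes $t$ by $O(\varepsilon ZY)$. By the count after \eqref{near}, the total error is $O(\varepsilon QZxY^2)=O(xY^2L^{-B})$.

Each interval for $q$ now contributes at most
\[
T\int_{y\asymp xY}\Bigg|\sum_{y<k\le ye^{1/T}}F(k)\Bigg|\,\nu(y)\frac{dy}y,\qquad\nu(y)=\sum_{|j-by/a|\ll Y}\tau_3(j),
\]
where $j$ stands for $prs$ and $F$ is as in Lemma \ref{short}. Cauchy's inequality gives $\int_{y\asymp xY}\nu(y)^2\,dy/y\ll Y^2L^8$. The result follows from Cauchy's inequality and Lemma \ref{short}, applied with a sufficiently large exponent.
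\end{proof}

\subsection{Removing the bad vectors}

\begin{lemma}\label{remove}
The terms in which $(qm,s)$ or $(pr,n)$ is bad contribute $O(xY)$ to $\Sigma(\kappa^\flat)$.
\end{lemma}

\begin{proof}
We estimate in absolute value, so by symmetry we need only consider $(qm,s)$. A vector $(u,s)\in\mathcal V$ is bad exactly when
\begin{equation}\label{bad2}
t_0\overline u\equiv n_0\pmod s\quad\text{for some }0<|t_0|\le Y^{1/2},\ |n_0|\le NY^{-3/4}.
\end{equation}
If $s$ is rough, then $\gcd(t_0,s)=1$, so there are $O(NY^{-1/4})$ bad classes $u\bmod s$. As $M\ge N$, the count after \eqref{near} shows that the bad terms in $\Sigma(\kappa^\sharp)$ total
\[
\ll Z^2Y^2\cdot xY^{-1/4}\cdot Q^3/Y\ll xY.
\]

For $\Sigma(\kappa^0)$, fix $\ba,\bb,p,q$ and a rough $s$. Put $t=h(bq-ap)$, and note that $p\nmid t$. The number $U=bqm\ll ZYM$ belongs to the set $\mathcal U$ of integers coprime to $s$ such that $U/b$ is in a bad class modulo $s$, $q\mid U$, and $Un\equiv t\pmod{ps}$ for some $n\sim N$. For $U\in\mathcal U$, the class of $U$ modulo $s$ determines $n$, and then the class of $U$ modulo $pq$. Hence $\mathcal U$ has density $O(Y^{-9/4})$.

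We have $n=t\overline U-js$ for an integer $j\ll|t|$. By \eqref{bad2}, with $\overline u\equiv b\overline U$, we can cut the range of $\overline U$ into $Y^{O(1)}$ intervals on each of which badness, the existence of such an $n\sim N$, and the value of $j$ do not change. So $\mathcal U$ is a disjoint union of $Y^{O(1)}$ cells with $d=pq$. By Lemma \ref{cell}, the number of $m$ is
\[
\ll ZMY^{-5/4}+Y^{O(1)}N^{2/3}\ll ZMY^{-5/4}.
\]
Each $m$ gives at most one pair $(r,n)$. Summing over $\ba,\bb,p,q,s$, we obtain $O(Z^3xY^{3/4})$.
\end{proof}

Let $\Sigma^*$ be the sum of the remaining terms of $\Sigma(\kappa^\flat)$.

\subsection{A matrix}
Let $J=\lceil L^{1/4}\rceil$. A \emph{list} is a tuple $\bI=(I_1,\dots,I_K)$, where $I_i$ is a set of $J$ integers in $(Z_i,2Z_i]$. We write $D$ for the product of the $JK$ integers in $\bI$, and $D'$ for the corresponding product for a list $\bI'$. We say that $\bI$ and $\bI'$ are \emph{joined by} $(\ba,\bb)$ if $\gcd(a,b)=g$ and
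\[
I_i\setminus I_i'=\{b_i\},\qquad I_i'\setminus I_i=\{a_i\}\qquad(1\le i\le K).
\]
In that case $D/b=D'/a$. Since $g<Z_i$, the condition $\gcd(a,b)=g$ forces $a_i\ne b_i$. So each such $(\ba,\bb)$ joins exactly $\nu_1=\prod_i\binom{Z_i-2}{J-1}$ pairs of lists. The number of lists is
\begin{equation}\label{lists}
\nu_0=\prod_i\binom{Z_i}J\ll ZJ^{-K}\nu_1.
\end{equation}

We define an infinite matrix $E$. Its rows are the tuples $(u,s,\bI,q)$ with $(u,s)$ good, $q\in\mathcal Q$ and $\gcd(Dq,s)=1$. Such a row has \emph{position} $(Du,s)\in\mathcal V$, \emph{slope} $Du/s$, and label $(q,Dus^{-1}\bmod q)$. It is \emph{active} if $q\mid u$. The columns $(v,n,\bI',p)$, with $p\in\mathcal P$, are defined in the same way. The entry is
\[
\xi(\ba,p)\overline{\xi(\bb,q)}\,\kappa^\flat\big(bun-avs-h(bq-ap)\big)
\]
if $\bI$ and $\bI'$ are joined by $(\ba,\bb)$, and it is $0$ if they are not joined.

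Let $\bx$ be the vector with entry $\alpha'_m\overline{\beta''_s}$ at the row $(qm,s,\bI,q)$, and let $\by$ have entry $\overline{\alpha''_r}\beta'_n$ at the column $(pr,n,\bI',p)$. Both vanish at inactive indices. A rough $s$ is automatically coprime to $Dq$, and similarly for $n$. Therefore
\begin{equation}\label{form}
\Sigma^*=\nu_1^{-1}\,\bx^{\mathsf T}E\by,\qquad\|\bx\|^2,\ \|\by\|^2\ll\nu_0xY.
\end{equation}

\begin{lemma}\label{norms}
For all labels we have
\[
\|E\|\ll Y,\qquad\|E_{qi,*}\|^2+\|E_{*,pj}\|^2\ll gJ^KYL,\qquad\|E_{qi,pj}\|\ll L.
\]
\end{lemma}

\begin{proof}
We begin with the last two bounds. Write $E=E^0-E^\sharp$, according to $\kappa^\flat=\kappa^0-\kappa^\sharp$. We claim that the absolute values of the entries in any row have the following sums:
\[
\begin{array}{c|cc}
&\text{over all columns}&\text{over the columns with one label}\\ \hline
E^0&O(gJ^KY)&O(L)\\
E^\sharp&\le Y^{1+o(1)}&\le Y^{-1+o(1)}
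\end{array}
\]
By symmetry the same holds with rows and columns exchanged. The squared norm of a matrix is at most its largest absolute row sum times its largest absolute column sum. Applied to $E^0$ and $E^\sharp$ separately, this gives the two bounds.

To prove the claim, fix a row $(u,s,\bI,q)$ and put $P=(u,s)$. There are at most $J^KZ$ choices of $(\ba,\bb)$, and each determines $\bI'$. A nonzero entry of $E^\sharp$ requires $v/n=bu/(as)+O(Y/N^2)$. This leaves $O(Y)$ vectors $(v,n)$ and $O(Y)$ primes $p$. If the label is prescribed, then distinct fractions $v/n$ differ by at least $p/(4N^2)$, so there are $O(1)$ of them. As $\kappa^\sharp\ll Q^3/Y$, the second line of the table follows.

A nonzero entry of $E^0$ requires
\begin{equation}\label{edge}
bun-avs=h(bq-ap).
\end{equation}
Put $a_0=a/g$ and $b_0=b/g$. The vector $R=(a_0v,b_0n)$ determines $v,n,p$, and it satisfies
\[
\det(P,R)\ll a_0Y,\quad|R_2|\le2b_0N,\quad a_0\mid R_1,\quad b_0\mid R_2,\quad uR_2\equiv hb_0q\pmod{a_0}.
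\]
If the last congruence is soluble, then $\gcd(u,a_0)$ divides $h$. So $R$ lies in $O(b_0)$ classes modulo $a_0b_0\ZZ^2$. Lemma \ref{lattice}, with $\Delta\asymp a_0b_0Y$, shows that there are $O(Y/a_0)=O(gY/Z)$ vectors $R$. The full row sum is thus $O(gJ^KY)$.

Now prescribe the column label $(p,j)$. Since $D'=Da/b$, this fixes $av/(bn)$ modulo $p$. By \eqref{edge},
\[
u-s\,\frac{av}{bn}\equiv\frac{hq}n\pmod p,
\]
so $n$ and $av/b$ are also fixed modulo $p$. For two solutions $(a,b,v,n)$ and $(\tilde a,\tilde b,\tilde v,\tilde n)$, the vector
\[
R=p^{-1}\big(a\tilde bv-\tilde ab\tilde v,\ b\tilde b(n-\tilde n)\big)
\]
is therefore integral. By \eqref{edge} we have $\det(P,R)=h(\tilde ab-a\tilde b)\ll Z^2$, and also $R_2\ll Z^2N/Y$. Since $P$ is good, $R=0$. Both pairs $(a,b)$ and $(\tilde a,\tilde b)$ have greatest common divisor $g$, so the two solutions coincide. The number of columns is thus at most $\tau_K(a)\tau_K(b)\ll L$. This proves the claim.

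It remains to bound $\|E\|$. We split $E$ into at most $Z^2$ parts according to $(\ba,\bb)$. In one part, $\bI$ and $\bI'$ determine each other. So, apart from diagonal factors of norm at most $1$, the part is a direct sum of submatrices of
\[
\big(\kappa^\flat(\det(P,R)-hbq+hap)\big)_{(P,q),(R,p)},
\]
where $P=(u,s)$ is good and $R=(av,bn)$ with $n\sim N$. An entry vanishes unless $u/s-R_1/R_2\ll Y/N^2$. At the cost of a bounded factor in the norm, we may therefore confine both $u/s$ and $R_1/R_2$ to one interval of length $O(Y/N^2)$. Apply Lemma \ref{lattice} to one of the vectors $P$ that occur, with $H\asymp ZY$ and $N'\asymp ZN$. In the resulting basis, all of the $P$ and $R$ lie in a box $|k_i|\le H_i$, where $H_1H_2\asymp Z^2Y$ and $H_i\gg Y^{1/4}$.

We have $\kappa^\flat(t)=\int_0^1\phi(\vartheta)e(t\vartheta)\,d\vartheta$, where $\phi$ is the convolution of $1_{\mathfrak m}$ with the Fej\'er kernel of order $Y$. Thus $0\le\phi\le1$, and $\phi\ll1/Q$ within $Q/Y$ of a rational with denominator at most $Q$. By Cauchy's inequality and Parseval's identity in the variables $q$ and $p$, the norm in question is at most
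\[
\sup_\vartheta\phi(\vartheta)\big\|\big(e(\vartheta\det(P,R))\big)_{P,R}\big\|
\le\sup_\vartheta\phi(\vartheta)\big\|\big(e(\vartheta kk')\big)_{|k|\le H_1,\,|k'|\le H_2}\big\|^2.
\]
Here we used that $e(\vartheta(k_1k_2'-k_2k_1'))$ is a tensor product. Choose a reduced fraction $c/d$ with $d\le Y/Q$ and $|\vartheta-c/d|\le Q/(dY)$. The last squared norm is trivially $O(H_1H_2)$. By Vinogradov's bilinear estimate it is also
\[
\ll(H_1H_2/d+H_1+H_2+d)\log2d.
\]
We use the first bound if $d\le Q$ and the second if $d>Q$. The supremum is then $O(LZ^2Y/Q)$, and so $\|E\|\ll LZ^4Y/Q\ll Y$.
\end{proof}

\subsection{The active rows and columns}
Put
\[
G=\exp(L^{3/10}),\qquad\eta=G/N^2,\qquad k=\lceil L^{1/3}\rceil,\qquad\Gamma=L^2(gJ^K)^{1/2}.
\]
The numbers $D$, $\nu_0$ and $Y$ are all $G^{o(1)}$. The slopes of a row and a column with joined lists differ by $(D/b)(bun-avs)/(sn)$. So an entry of $E$ vanishes unless the slopes differ by at most $\eta$. Also, an interval of length $4\eta$ contains the slopes of at most $G^2$ rows and at most $G^2$ columns.

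For $(U,s)\in\mathcal V$, let $T(U,s)$ be the submatrix of $E$ formed by the active rows and columns whose slopes are within $2\eta$ of $U/s$.

\begin{lemma}\label{moment}
For rough $s\sim N$ and $X\ge N$,
\[
\sum_{1\le U\le X,\ \gcd(U,s)=1}\|T(U,s)\|^{2k}\ll XG^2\Gamma^{2k}.
\]
\end{lemma}

\begin{proof}
Let $F(U)=\operatorname{tr}\big((TT^*)^k\big)$ with $T=T(U,s)$, and let $F(U)=0$ if $\gcd(U,s)>1$. Then $\|T\|^{2k}\le F(U)\le G^2\|T\|^{2k}$ for $U$ coprime to $s$.

We first bound the mean of $F$ over all integers. Let $W$ be the product of the numbers $D$ over all lists. It is coprime to every prime exceeding $Y$. For $j\in\ZZ$, consider the map that sends a row $(u,s_1,\bI,q)$ to $(u+jWs_1/D,s_1,\bI,q)$ and acts in the same way on columns. It preserves goodness, and it preserves the entries of $E$ because $b/D=a/D'$. It adds $jW$ to each slope and to the residue in each label. Hence $T(U+jWs,s)$ is obtained from the rows and columns with slopes within $2\eta$ of $U/s$ by keeping those with labels $(q,-jW)$ and $(p,-jW)$.

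The sets $\mathcal P$ and $\mathcal Q$ are disjoint. So, as $j$ varies modulo the product of their members, these residues are uniform and independent. By Lemmas \ref{random} and \ref{norms},
\[
\big(\EE_j\|T(U+jWs,s)\|^{2k}\big)^{1/2k}\ll1+(kgJ^KL)^{1/2}+kL=o(\Gamma).
\]
Thus $F$ is periodic, and its mean is at most $G^2\Gamma^{2k}$.

The period is far larger than $X$, so we now express $F$ in terms of cells. The vectors $(U,s)$ and $((U\overline U-1)/s,\overline U)$ form a basis of $\ZZ^2$ of determinant $1$. If a position $(U_1,s_1)$ has coordinates $y=(y_1,y_2)$ in this basis, then
\[
s_1=y_1s+y_2\overline U,\qquad sU_1=Us_1-y_2.
\]
For rows and columns of $T$ we have $y_1,y_2\ll G$. So we may index them by triples $(y,\bI,q)$ and $(y',\bI',p)$, drawn from sets of at most $G^3$ elements that do not depend on $U$. The entries do not depend on $U$ either, since $bun-avs=(b/D)\det(y,y')$. Only the presence of a triple does. Since $s$ is coprime to $Dq$, the triple $(y,\bI,q)$ is a row of $T$ if and only if
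\begin{enumerate}
\item[(a)] $y$ is primitive, $s_1\sim N$, and $|y_2|\le2\eta ss_1$;
\item[(b)] $U(y_1s+y_2\overline U)\equiv y_2\pmod{Dq}$;
\item[(c)] there is no nonzero $t=(t_1,t_2)\in\ZZ^2$ with $D\mid\det(y,t)$, $|\det(y,t)|\le DY^{1/2}$ and $|t_1s+t_2\overline U|\le NY^{-3/4}$.
\end{enumerate}
Here (b) says that $Dq\mid U_1$, and (c) says that $(U_1/D,s_1)$ is good. The identity $s_1t_2=s\det(y,t)+y_2(t_1s+t_2\overline U)$ shows that only $t_1,t_2\ll G$ matter in (c). The same description holds for columns.

We can therefore cut the range of $\overline U$ into $G^{O(1)}$ intervals, on each of which the set of triples satisfying (a) and (c) is constant. Expand the trace as a sum of at most $G^{6k}$ products, each involving $2k$ triples. For one product, the conditions (b) depend only on $U$ and $\overline U$ modulo an integer $d\le G^{2k}$ coprime to $s$. Hence $F$ is a linear combination of the indicator functions of $G^{O(k)}$ cells, with coefficients bounded by $1$. By Lemma \ref{cell},
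\[
\sum_{1\le U\le X}F(U)\le XG^2\Gamma^{2k}+G^{O(k)}N^{2/3}.
\]
Since $G^{O(k)}=x^{o(1)}$ and $X\ge N\ge x^{1/6}$, the lemma follows.
\end{proof}

We now complete the proof of \eqref{goal}. Partition the real line into intervals of length $\eta$. Let $\bx_i$ be the restriction of $\bx$ to slopes in the $i$-th interval, and let $\by_i$ be the restriction of $\by$ to slopes in that interval and its two neighbors. Then $\bx^{\mathsf T}E\by=\sum_i\bx_i^{\mathsf T}E\by_i$. If $\bx_i\ne0$, choose the position $(U_i,s_i)$ of a row in its support. These positions are distinct, $s_i$ is rough, $1\le U_i\le GM$, and
\[
|\bx_i^{\mathsf T}E\by_i|\le\|T(U_i,s_i)\|\,\|\bx_i\|\,\|\by_i\|.
\]
The indices with $\|T(U_i,s_i)\|\le2\Gamma$ contribute $O(\Gamma\|\bx\|\|\by\|)$. By Lemma \ref{moment} there are $O(xG^34^{-k})$ other indices. Each contributes at most $G^4$, so together they contribute $O(x)$. From \eqref{lists} and \eqref{form} we conclude that
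\[
\Sigma^*\ll\Gamma xY\nu_0/\nu_1\ll xYZg^{1/2}L^2J^{-K/2}.
\]
With Lemmas \ref{major} and \ref{remove}, this proves \eqref{goal}, and hence Proposition \ref{prop1}. \qed

\section{Proof of Theorem \ref{thm1}}

It remains to evaluate the main term in Theorem \ref{thm2},
\[
B^*(x)=\sum_{n\le x,\ n\in\B}\Sing(n).
\]
We adapt Weingartner's treatment of the unweighted count \cite{W1} and of its constant factor \cite{W3}. In this section $n$ runs over $\B$, and the notation of Sections 2--4 is released.

\begin{proposition}\label{prop2}
If $n\le\theta(n)\ll n\,l(n)$, then the series \eqref{const} converges absolutely and $B^*(x)=(c_\theta(h)+o(1))x/\log x$. If also $\theta(n)\ll\sigma(n)$, then the $o(1)$ is $O(1/\log x)$.
\end{proposition}

Choose $C$ so that $\theta(n)\le\theta^+(n):=Cn\,l(n)$. Since $\theta^+(mn)\le m^2\theta^+(n)$, we may apply \cite[Corollary 4]{PW} to $\theta^+$. It gives
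\begin{equation}\label{upper}
\sum_{m\le x,\ m\in\mathcal B_{\theta^+}}\Big(\frac{\sigma(m)}m\Big)^2\ll\frac x{\log ex}\qquad(x\ge1).
\end{equation}
Put $\lambda_n=\log(e\theta(n)/n)$. Let $\lambda(x)=1$ if $\theta(n)\ll\sigma(n)$, and $\lambda(x)=1+\log l(x)$ otherwise. As $\Sing(n)\ll\sigma(n)/n$, we deduce from \eqref{upper} that
\begin{equation}\label{apriori}
B^*(x)\ll\frac x{\log ex},\qquad\sum_{n\le x}\Sing(n)\lambda_n\ll\frac{x\lambda(x)}{\log ex}.
\end{equation}

For $t\ge2$, let $\nu_t$ be the multiplicative function supported on the squarefree numbers with $\nu_t(\ell)=-1$ if $\ell\le t$ or $\ell\mid h$, and $\nu_t(\ell)=1/(\ell-2)$ otherwise. Put
\[
\Phi^*(y,t)=\sum_{1<r\le y}(1*\nu_t)(r),\qquad V(t)=\sum_d\frac{\nu_t(d)}d=\frac{e^{-\gamma}}{\log t}+O\Big(\frac1{\log^2t}\Big).
\]
Let $\omega$ be Buchstab's function, with $\omega(u)=0$ for $u<1$. It is continuous apart from a jump at $1$, and $|\omega(u)-e^{-\gamma}|+|u\omega'(u)|\ll e^{-u}$ for $u\ge0$; see \cite[Lemma 1]{W1}.

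\begin{lemma}\label{phi}
For $y>0$, $t\ge2$ and $u=\log y/\log t$,
\[
\Phi^*(y,t)=yV(t)+\frac{y(\omega(u)-e^{-\gamma})}{\log t}+O\Big(\frac{ye^{-\max(u,0)/3}}{\log^2t}+\frac{t\,1_{y\ge t}}{\log t}\Big).
\]
\end{lemma}

\begin{proof}
This is clear if $y<t$. Suppose that $1\le u\le\log t$; we may then assume that $t$ is large. By \cite[Lemma 2]{W1}, the number of $r\le y$ with $P^-(r)>t$ is
\[
e^\gamma y\,\omega(u)\prod_{\ell\le t}\Big(1-\frac1\ell\Big)+O\Big(\frac t{\log t}+\frac{ye^{-u/3}}{\log^2t}\Big).
\]
The function $1*\nu_t$ equals $1+O(u/t)$ at these $r$ and vanishes at the others, and the product is $V(t)+O(1/t)$. This gives the result. Finally, if $u\ge\max(1,\log t)$, put $\delta=1/(2\log t)$. Then
\[
|1+\Phi^*(y,t)-yV(t)|\le\sum_d|\nu_t(d)|(y/d)^{1-\delta}\ll ye^{-u/2}\log t,
\]
which suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Every positive integer $m$ is uniquely $nr$ with $n\in\B$ and $P^-(r)>\theta(n)$; see \cite[Lemma 3]{W1}. Here $\Sing(m)=\Sing(n)(1*\nu_{\theta(n)})(r)$. Write $\Sing=\prod_\ell\Sing_\ell$, where $\Sing_\ell(m)$ is the factor at $\ell$, taken to be $0$ if $\ell\mid\gcd(m,h)$. Each $\Sing_\ell$ has mean value $1$, and the usual convolution argument gives $\sum_{m\le x}\Sing(m)=x+O(\log ex)$. Hence
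\[
x+O(\log ex)=B^*(x)+\sum_n\Sing(n)\Phi^*(x/n,\theta(n)).
\]
We insert Lemma \ref{phi}, and then replace $\log\theta(n)$ by $\log en=\log\theta(n)+O(\lambda_n)$ in the term with $\omega$. The series $\sum_n\Sing(n)V(\theta(n))/n$ converges by \eqref{apriori}. Thus, with a constant $c_1$,
\begin{equation}\label{func}
\frac{B^*(x)}x+\sum_n\frac{\Sing(n)}nF(n)=c_1+O\Big(E_1+E_2+\frac{\log ex}x\Big),
\end{equation}
where, for some $c_0>0$,
\begin{gather*}
F(y)=\frac1{\log ey}\Big(\omega\Big(\frac{\log ex}{\log ey}-1\Big)-e^{-\gamma}\Big),\\
E_1=\sum_n\frac{\Sing(n)\lambda_n}{n\log^2en}\exp\Big(-\frac{c_0\log x}{\log en}\Big),\qquad
E_2=\sum_{n\le\sqrt x}\frac{\Sing(n)}{n\log en}\min\Big(1,\frac{n\theta(n)}x\Big).
\end{gather*}
The sum $E_2$ accounts for the last error term in Lemma \ref{phi}. It also accounts for the jump of $\omega$, which matters only if $x/n$ lies between $en$ and $\theta(n)$.

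By \eqref{apriori} and a dyadic decomposition, $E_1\ll\lambda(x)/\log^2ex$. In $E_2$, the terms with $n\le x^{1/3}$ are negligible. If $\theta(n)\ll\sigma(n)$, the other terms give $O(1/\log^2ex)$ by \eqref{upper}. In general, those with $n\sim N$ give $O(\min(1,N^2l(x)/x)/\log^2ex)$. In both cases $E_2\ll\lambda(x)/\log^2ex$.

By partial summation, the sum in \eqref{func} equals
\[
\int_1^\infty\frac{B^*(y)}{y^2}F(y)\,dy-\int_1^\infty\frac{B^*(y)}y\,dF(y).
\]
The function $F$ has one jump, of size $O(1/\log ex)$, at a point $y\asymp\sqrt x$. Elsewhere $yF'(y)\ll\exp(-\log x/\log ey)/\log^2ey$. So the second integral is $O(1/\log^2ex)$. Now put $e^v=\log ex$, $G(v)=B^*(x)/x$ and $\Omega(v)=\omega(e^v-1)$, and let $\star$ denote convolution on $[0,\infty)$. We obtain, with a constant $c_2$,
\begin{equation}\label{volterra}
G+G\star\Omega=c_2+E,\qquad E(v)\ll e^{-2v}\lambda(x).
\end{equation}

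By \cite[Lemma 4, Theorem 1 and Corollary 5]{IDD3}, the solution of $D+D\star\Omega=1$ satisfies
\[
D(v)=\frac{e^{-v}}{1-e^{-\gamma}}+O(e^{-3v}),\qquad D'(v)=-\frac{e^{-v}}{1-e^{-\gamma}}+O(e^{-3v}).
\]
(In the notation there, $D(v)=d(e^v-1)$; see also \cite[Section 3]{W1}.) Since $D'+\Omega+D'\star\Omega=0$, the unique locally bounded solution of \eqref{volterra} is $G=c_2D+E+D'\star E$. Therefore
\[
e^vG(v)=\frac{c_2-\int_0^ve^uE(u)\,du}{1-e^{-\gamma}}+O\Big(e^{-2v}+e^v|E(v)|+\int_0^ve^{-2(v-u)}e^u|E(u)|\,du\Big).
\]
For large $v$ we have $e^vE(v)\ll1/(v\log^3v)$, so $e^vG(v)$ tends to a limit $c$. If $\lambda=1$, then $e^vE(v)\ll e^{-v}$, and $e^vG(v)=c+O(e^{-v})$.

It remains to identify $c$. Let $M_\ell(s)=\sum_{j\ge0}\Sing_\ell(\ell^j)\ell^{-js}$. This equals $\ell/(\ell-1)$ if $\ell\mid h$, and otherwise
\[
M_\ell(s)=\frac\ell{\ell-1}\Big(\frac{\ell-2}{\ell-1}+\frac1{\ell^s-1}\Big).
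\]
Applying the factorization $m=nr$ to $\sum_m\Sing(m)m^{-s}=\prod_\ell M_\ell(s)$ gives
\begin{equation}\label{one}
\sum_nw_s(n)=1\quad(s>1),\qquad w_s(n)=n^{-s}\prod_{\ell\le\theta(n)}\frac{\Sing_\ell(n)}{M_\ell(s)}.
\end{equation}
Only $n$ with $\Sing(n)\ne0$ contribute. For these,
\[
w_1(n)=\frac{\Sing(n)V(\theta(n))}n=\frac1n\prod_{\substack{\ell\le\theta(n)\\ \ell\nmid hn}}\frac{\ell-2}{\ell-1},
\]
and the logarithmic derivative of $w_s(n)$ at $s=1$ is
\[
b(n)=\sum_{\ell\le\theta(n),\ \ell\nmid h}\frac{\ell\log\ell}{(\ell-1)^2}-\log n\ll\lambda_n.
\]
By \eqref{apriori} we have $\sum_nw_1(n)\lambda_n<\infty$, so \eqref{const} converges absolutely.

Mertens' estimate gives, uniformly for $1<s\le2$,
\[
\frac{\partial}{\partial s}\log w_s(n)=-\log n+\sum_{\ell\le\theta(n)}\frac{\log\ell}{\ell^s}+O(1)=-\log n+\frac{1-n^{1-s}}{s-1}+O(\lambda_n).
\]
Let $I(v)=\int_0^v(1-(1-e^{-t})/t)\,dt$. Integrating, we get for $0<\delta\le1$
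\[
w_{1+\delta}(n)=w_1(n)\exp\big(\delta b_\delta(n)-I(\delta\log n)\big),
\]
where $b_\delta(n)\ll\lambda_n$, and $b_\delta(n)\to b(n)$ as $\delta\to0$. Since $\lambda_n=o(\log n)$ and $I(v)\ge v/2-O(1)$, we have $(e^{\delta b_\delta(n)}-1)e^{-I(\delta\log n)}\ll\delta\lambda_n$. Dominated convergence in \eqref{one} now yields
\[
1=\sum_nw_1(n)e^{-I(\delta\log n)}+\delta\sum_nw_1(n)b(n)+o(\delta)\qquad(\delta\to0).
\]
In particular $\sum_nw_1(n)=1$. The asymptotic formula for $B^*$ shows that $\sum_{n>y}w_1(n)=(ce^{-\gamma}+o(1))/\log y$. By partial summation,
\[
\sum_nw_1(n)b(n)=\lim_{\delta\to0}\frac1\delta\sum_nw_1(n)\big(1-e^{-I(\delta\log n)}\big)=ce^{-\gamma}\int_0^\infty\frac{1-e^{-I(v)}}{v^2}\,dv.
\]
The integrand is the derivative of $(e^{v-I(v)}-1)/v$, which tends to $1$ at $0$ and to $e^\gamma$ at infinity. So the right side is $c(1-e^{-\gamma})$, that is, $c=c_\theta(h)$.
\end{proof}

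\begin{proof}[Proof of Theorem \ref{thm1}]
For regular $\theta$, both forms of \eqref{main} follow from Theorem \ref{thm2} and Proposition \ref{prop2}, on removing the prime powers and applying partial summation.

For general $\theta$ and $j\ge2$, let $\theta_j^-$ and $\theta_j^+$ agree with $\theta$ on $[1,j]$, and put $\theta_j^-(m)=m$ and $\theta_j^+(m)=\theta^+(m)$ for $m>j$. These functions are regular, and $\theta_j^-\le\theta\le\theta_j^+$. Hence
\[
c_{\theta_j^-}(h)+o(1)\le\frac{S_h(x)\log^2x}x\le c_{\theta_j^+}(h)+o(1).
\]
The series \eqref{const} for the three functions have the same terms up to $j$. Uniformly in $j$, their tails are
\[
\ll\sum_{m>j,\ m\in\mathcal B_{\theta^+}}\frac{\Sing(m)(1+\log l(m))}{m\log m},
\]
which tends to $0$ by \eqref{upper}. Letting $j\to\infty$ proves \eqref{main}.

If $\prod_{\ell\le\theta(1)}\ell$ divides $h$, then no member of $\B$ other than $1$ is coprime to $h$, and so $c_\theta(h)=0$. Otherwise, \cite[Lemma 5]{PW} provides $\gg x/\log x$ members of $\B$ up to $x$ that are coprime to $h$. If $h$ is odd we may take them to be even, by applying that lemma to the function $\max(2,n)\le\theta(n)$. All of these integers have $\Sing(n)\gg1$. Thus $B^*(x)\gg x/\log x$, and $c_\theta(h)>0$ by Proposition \ref{prop2}.
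\end{proof}

\begin{thebibliography}{99}

\bibitem{GW} V. Z. Guo and A. Weingartner, The practicality of shifted primes, \emph{Integers} \textbf{18} (2018), A93.

\bibitem{Hu} S. D. Hughes, Two-point Chowla and multiplicative functions at shifted primes, preprint, arXiv:2612.15815.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{LWW} G. L\"u, Z. Wang and J. Wu, On the Hardy--Littlewood--Chowla conjecture, preprint, arXiv:2610.20242.

\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, Multiplicative functions in short intervals, \emph{Ann. of Math.} \textbf{183} (2016), 1015--1056.

\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, Correlations of the von Mangoldt and higher divisor functions I. Long shift ranges, \emph{Proc. Lond. Math. Soc.} \textbf{118} (2019), 284--350.

\bibitem{OAI} OpenAI, The Poisson--Dirichlet law for prime predecessors, preprint, September 2026, github.com/openai/math.

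\bibitem{PW} C. Pomerance and A. Weingartner, On primes and practical numbers, \emph{Ramanujan J.} \textbf{57} (2022), 981--1000. Numbering as in arXiv:2007.11062.

\bibitem{RV} M. Rudelson and R. Vershynin, Sampling from large matrices: an approach through geometric functional analysis, \emph{J. ACM} \textbf{54} (2007), Art. 21.

\bibitem{Sier} W. Sierpi\'nski, Sur une propri\'et\'e des nombres naturels, \emph{Ann. Mat. Pura Appl.} \textbf{39} (1955), 69--74.

\bibitem{S} A. K. Srinivasan, Practical numbers, \emph{Current Sci.} \textbf{17} (1948), 179--180.

\bibitem{Stew} B. M. Stewart, Sums of distinct divisors, \emph{Amer. J. Math.} \textbf{76} (1954), 779--785.

\bibitem{Ten86} G. Tenenbaum, Sur un probl\`eme de crible et ses applications, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{19} (1986), 1--30.

\bibitem{Tr} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} \textbf{12} (2012), 389--434.

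\bibitem{Tr2} J. A. Tropp, An introduction to matrix concentration inequalities, \emph{Found. Trends Mach. Learn.} \textbf{8} (2015), 1--230.

\bibitem{IDD3} A. Weingartner, Integers with dense divisors 3, \emph{J. Number Theory} \textbf{142} (2014), 211--222.

\bibitem{W1} A. Weingartner, Practical numbers and the distribution of divisors, \emph{Q. J. Math.} \textbf{66} (2015), 743--758. Numbering as in arXiv:1405.2585.

\bibitem{W3} A. Weingartner, On the constant factor in several related asymptotic estimates, \emph{Math. Comp.} \textbf{88} (2019), 1883--1902.

\bibitem{W2} A. Weingartner, The constant factor in the asymptotic for practical numbers, \emph{Int. J. Number Theory} \textbf{16} (2020), 629--638.

\end{thebibliography}

\end{document}
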